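\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumerate,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\tn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sq}{sq}

\title[Groups and Schatten classes]{Finitely generated groups that tell the Schatten classes apart}
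\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Both Banach lattices and unitarily invariant ideals of finite cotype can serve as targets in the theorem of Kasparov and Yu on the Novikov conjecture. We show that the noncommutative targets receive groups which no commutative one does. For every $1\le p<\infty$ with $p\ne2$ we construct a finitely generated group that coarsely embeds into the Schatten class $S_p$, but into no Banach lattice of finite cotype and no $S_q$ with $p<q<\infty$. When $p>2$, it coarsely embeds into $S_q$ for exactly one $q\in(1,\infty)$. The proof combines graphical small cancellation with a linearization theorem for Lipschitz maps on certain graphs of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}

Many Banach spaces that are far apart linearly have unit spheres with the same uniform structure. Odell and Schlumprecht \cite{OS} proved that the sphere of a space with an unconditional basis and finite cotype is uniformly homeomorphic to the Hilbertian one, and Chaatit \cite{Cha} extended this to separable lattices. Ch\'avez-Dom\'inguez \cite{CD} obtained the noncommutative counterpart. If $E$ is a $1$-symmetric sequence space of finite cotype, the same conclusion holds for the ideal $S_E$ of operators with singular values in $E$, and $S_E$ has Property (H). The interest of this property comes from a theorem of Kasparov and Yu \cite{KY}: a countable group that coarsely embeds into a space with Property (H) satisfies the strong Novikov conjecture. It is now known that Property (H) follows from a uniform embedding of the sphere into Hilbert space \cite{CWZ}, that $c_0$ fails it \cite{CCW}, and that some finitely generated groups embed into no space having it \cite{BGLMPS}.

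A new target adds to the theorem of Kasparov and Yu only if it receives new groups. It is therefore natural to ask whether the noncommutative spaces of \cite{CD} ever do. Comparing the spaces themselves does not settle the matter, because a finitely generated group has bounded geometry, whereas the usual obstructions live on graphs of unbounded degree. Johnson and Randrianarivony \cite{JR} pointed out this difficulty already for $\ell_p$ and $\ell_2$; see also the problems in \cite{AT1}.

Our main result (Theorem \ref{thm-main}) answers the question for every Schatten class other than $S_2$. \emph{For $1\le p<\infty$, $p\neq2$, there is a finitely generated group $G_p$ that coarsely embeds into $S_p$ but into no Banach lattice of finite cotype.} The group also remembers the exponent. \emph{It does not coarsely embed into $S_q$ for $p<q<\infty$, nor, if $p>2$, for $1<q<p$.} Nothing of this kind can happen in the commutative scale. There, coarse embeddability into $L_p$ is the same property for all $1\le p\le 2$ \cite{Now}, and it implies coarse embeddability into $L_q$ for every $q>p$ \cite{MN1}.

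The group is built from finite graphs whose edges carry matrices. In Section \ref{sec-groups} we pass to covers of these graphs on which a lattice of matrices acts, and we place the covers inside a group that embeds into $S_p$. We use the $\Z/2$-homology covers of Arzhantseva, Guentner and \v{S}pakula \cite{AGS} and the labellings of Osajda \cite{Osa}, which were combined in \cite{AO,Osa} to produce non-exact groups with the Haagerup property. Our covers are relative expanders in the spirit of \cite{AT1,AT2,DK}. The additional ingredient is an extension lemma for vector-valued cochains.

Section \ref{sec-lattice} chooses the lattice and the graph. In Section \ref{sec-linearization} we show that a Lipschitz map on the cover agrees with a linear operator, up to a bounded average error, along certain long lattice vectors. The model is Bourgain's smoothing proof of Ribe's theorem \cite{Bou}, and the errors are controlled by interpolation as in \cite{Pi2}. In Section \ref{sec-main} the linear theory forces the operator to be small on those vectors, and the main result follows.

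\section{Notation and preliminaries}\label{sec-preliminaries}

We fix $p\in[1,\infty)$ with $p\ne2$. Complex spaces are regarded as real ones, except when we interpolate. The letters $c,C$ denote positive constants depending at most on $p$, unless other arguments are displayed. Finite families may have repetitions, and $\E$ denotes the uniform average over such a family. On $\R^d$ we write $|\cdot|$ for the Euclidean norm and $|\cdot|_1$ for the $\ell_1$ norm.

\subsection{Coarse embeddings and cochains}
A map $f$ between metric spaces is a \emph{coarse embedding} if
\[
\rho_-(d(x,y))\le d(f(x),f(y))\le\rho_+(d(x,y))
\]
for nondecreasing functions $\rho_\pm$ tending to infinity. On a finitely generated group with a word metric, such a map is Lipschitz. A \emph{cochain} on a graph is a vector-valued function on oriented edges which changes sign when the edge is reversed. Its sum along a closed path is a \emph{period}. For a function $u$ on the vertices, $du$ is the cochain of its increments.

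\subsection{The target spaces}
Call $q\in(1,\infty)$ \emph{forbidden} if $q>p$, or if $q<p$ and $p>2$.

\begin{definition}\label{def-class}
For an integer $j\ge2$, let $\mathscr C_j$ be the class of pairs $(Y,q)$ with $1+1/j\le q\le j$ such that:
\begin{enumerate}[(a)]
\item Either $Y$ is a $q$-concave Banach lattice with constant at most $j$, or $Y=S_q$ with $q$ forbidden and $|1/p-1/q|\ge1/j$.
\item If an operator between spaces of scalar functions is contractive on $L_1$ and $L_\infty$, and has norm at most $\varepsilon$ on $L_2$, then its extension to $L_q(Y)$ has norm at most $j\varepsilon^{1/j}$. The two underlying $\sigma$-finite measure spaces may differ.
\end{enumerate}
\end{definition}

These classes increase with $j$, and they account for all our targets.

\begin{proposition}\label{prop-targets}
Let $Y$ be a Banach lattice of finite cotype, or a Schatten class with forbidden exponent. Every countable subset of $Y$ coarsely embeds into a space $Y'$ such that $(Y',q)\in\mathscr C_j$ for some $q$ and $j$.
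\end{proposition}

\begin{proof}
An operator as in (b) is contractive on $L_t(Z)$ for all $t$ and all Banach spaces $Z$. Suppose that $Y'$ is isomorphic to a subspace of a complex interpolation space $(Z,\mathcal H)_\theta$, with $\mathcal H$ Hilbertian and $\theta>0$. Interpolating first on $L_2$ and then in the exponent gives (b) for any fixed $q\in(1,\infty)$ and large $j$; compare \cite{Pi2}. This covers the Schatten classes.

In the lattice case we may assume that $Y$ is separable. It is then a K\"othe function space and is $t$-concave for some $t<\infty$ \cite[Thm.~1.b.14 and Cor.~1.f.9]{LT}. Choose $\phi:\R\to L_2$ with $\phi(0)=0$ and $\n{\phi(a)-\phi(b)}^2=|a-b|$. Let $Y'=Y^{(2)}(L_2)$, where $Y^{(2)}$ is the $2$-convexification. Then $\n{\phi\circ y-\phi\circ y'}_{Y'}=\n{y-y'}_Y^{1/2}$. The lattice $Y'$ is $2$-convex and $2t$-concave, so by Pisier's theorem \cite{Pi1} its complexification is isomorphic to an interpolation space as above.
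\end{proof}

\subsection{Measures and sampling}
All measures on $\Z^d$ are finitely supported. We write $\n{\kappa}_1$ for the total variation and $\hat\kappa(\zeta)=\sum_z\kappa(z)e^{i\langle\zeta,z\rangle}$, where $\zeta$ is represented in $[-\pi,\pi]^d$. Products of measures are convolutions, and $1$ stands for $\delta_0$. A \emph{lazy step} takes the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Its Fourier transform is $\cos^2(t/2)\le e^{-t^2/4}$ for $|t|\le\pi$.

Later an integer $n$ will tend to infinity, and \emph{polynomial} will mean bounded by a power of $n$.

\begin{lemma}\label{lemma-sampling}
Let $\kappa$ be a probability measure on $\Z^d$, where $d$ and the radius of the support are polynomial, and fix $D$. There is a family of polynomial size in the support whose uniform measure $\kappa'$ satisfies $\sup|\hat\kappa-\hat\kappa'|\le n^{-D}$.
\end{lemma}

\begin{proof}
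Both transforms have polynomial Lipschitz constants. It thus suffices to control the error on a net whose cardinality has polynomial logarithm. Take independent samples, and use Hoeffding's inequality and a union bound.
\end{proof}

We also use the following standard facts.
\begin{enumerate}[(P1)]
\item A polynomial of degree two in independent random signs satisfies $\n{f}_t\le(t-1)\n{f}_2$ for $t\ge2$ (Bonami's inequality).
\item An $n\times n$ matrix whose entries are independent sums of $s$ lazy steps has operator norm at most $C\sqrt{sn}$ with probability at least $1-2e^{-n}$. A random $n\times\sqrt n$ sign matrix $U$ satisfies $\n{n^{-1}U^TU-I}\le Cn^{-1/4}$ with probability at least $1-2e^{-\sqrt n}$ \cite[Thms.~4.4.5 and 4.6.1]{Ver}.
\item The values at distinct points of a random polynomial of degree less than $k$ over a finite field are uniform and $k$-wise independent.
\end{enumerate}

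\section{From graphs to groups}\label{sec-groups}

A \emph{datum} in a normed space $X$ is a triple $(H,w,A)$. Here $H$ is a finite connected graph, $w$ is a cochain on $H$ with values in the unit ball of $X$, and $A$ is a subgroup of finite index in the group of periods $w(\pi_1H)$. It determines regular covers $\Gamma\to\hat\Theta\to\Theta\to H$ by
\[
\pi_1\Theta=w^{-1}(A),\qquad \pi_1\hat\Theta=\langle\gamma^2:\gamma\in\pi_1\Theta\rangle,\qquad \pi_1\Gamma=\pi_1\hat\Theta\cap\ker w .
\]
Thus $\Theta$ is finite and $\hat\Theta$ is its $\Z/2$-homology cover. The deck group $Q$ of $\Gamma\to\Theta$ is abelian, and $w$ maps it onto $A$ with a kernel of exponent $2$. Hence $S_a=\gamma^2$, for any $\gamma\in Q$ with $w(\gamma)=a$, defines an action of $A$ on $\Gamma$. One travels from $z$ to $S_az$ by following \emph{twice} any closed path in $H$ of period $a$ that starts below $z$.

\begin{theorem}\label{thm-group}
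Let $(H_j,w_j,A_j)$ be a sequence of data in $X$. Assume that the $H_j$ have bounded degrees, that their girths satisfy $g_{j+1}\ge2g_j\ge10^5$, and that their diameters are $O(g_j)$. Assume also that $\sum_jA_j$ has finitely many points in each ball of $X$. Then there are a finitely generated group $G$ that coarsely embeds into $X\oplus\ell_1$, and $1$-Lipschitz maps $I_j:\Gamma_j\to G$, such that
\[
d\big(I_j(S_az),I_j(z)\big)\ge\n{a}\qquad(z\in\Gamma_j,\ a\in A_j).
\]
\end{theorem}

Put $\lambda=10^{-3}$. By \cite[Thm.~2.7]{Osa}, the $H_j$ have a reduced labelling over a finite alphabet in which the label of a non-backtracking path of length at least $\lambda g_j$ in $H_j$ is read on no other path of any $H_i$. Lift the labelling to the covers. Let $\mathbb F$ be the free group on the alphabet and $\mathcal N$ the normal closure of the labels of closed paths in the $\hat\Theta_j$. Let $\mathcal C$ be the Cayley graph of $\mathbb F/\mathcal N$.

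Two lifts to $\hat\Theta_j$ of a path in $H_j$ differ by a deck transformation. So the $\hat\Theta_j$ satisfy the graphical small cancellation condition $Gr'(\lambda)$ of \cite{Gru}. We need two of its consequences.
\begin{enumerate}[(G1)]
\item Every label-preserving map $\hat\Theta_j\to\mathcal C$ is an isometric embedding with convex image \cite[Lemma 2.15]{GS}. We call such an image $R$ a \emph{relator}, and set $g_R=g_j$.
\item Every simple closed path in $\mathcal C$ bounds a van Kampen diagram, homeomorphic to a disc, whose faces are simple closed paths in relators, and in which the interior arcs of a face $f$ are shorter than $\lambda|\partial f|$ \cite[Sec.~2.3]{Gru}.
\end{enumerate}
By convexity and the property of the labelling, the intersection of distinct relators $R,R'$ has diameter less than $\lambda\min(g_R,g_{R'})$. Two parametrizations of one relator differ by a deck transformation over $H_j$, so $w_j$ induces a well-defined cochain $w_R$ on $R$.

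Well-order the relators so that $d(1,R)$ is nondecreasing. Choose a vertex $o_R\in R$ nearest to $1$, and let $B_R$ be the ball in $R$ of radius $7\lambda g_R$ about $o_R$. It is a convex subtree.

\begin{lemma}\label{lemma-order}
If $R'$ precedes $R$, then $R\cap R'\subseteq B_R$.
\end{lemma}

\begin{proof}
Let $x\in R\cap R'$, and let $x'$ be the first vertex in $R$ on a geodesic from $o_{R'}$ to $x$. This geodesic lies in $R'$, so $d(x,x')<\lambda g_R$. Let $\beta\subseteq R$ be a geodesic from $o_R$ to $x'$. We show that $|\beta|\le6\lambda g_R$, and we may assume that $x'\ne o_R$.

Follow geodesics from $o_R$ to $1$, to $o_{R'}$, and to $x'$. Since $d(1,R')\le d(1,R)$, this path meets $R$ only at its ends. After erasing loops, it forms with $\beta$ a simple geodesic polygon with at most four corners. Take a diagram as in (G2). If it has one face, then that face lies in a relator other than $R$, and $|\beta|<\lambda g_R$.

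Otherwise let $e(f)$ and $i(f)$ count the exterior and interior arcs of a face $f$. Euler's formula gives
\[
\sum_f\big(6-2e(f)-i(f)\big)\ge6 .
\]
Call $f$ a corner face if one of its exterior arcs contains a corner in its interior. There are at most four, and each contributes at most $3$. A geodesic side contains at most half of any $\partial f$, so every other face with $e(f)\le1$ has $i(f)>1/(2\lambda)$. Faces with $e(f)\ge2$ contribute at most $6-3e(f)\le0$, because $i(f)\ge e(f)$. Thus the negative terms add up to at least $-6$. Consequently $i(f)\le12$ for all $f$, and at most two faces have $e(f)\ge3$.

No face lies in $R$: its exterior edges would all be on $\beta$, giving $|\partial f|\le(\frac12+12\lambda)|\partial f|$. Each face therefore has fewer than $\lambda\min(g_R,|\partial f|)$ edges on $\beta$. A non-corner face with $e(f)\le2$ and an arc on $\beta$ would satisfy $|\partial f|\le(\frac12+13\lambda)|\partial f|$, which is again impossible. So $\beta$ is covered by at most six faces.
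\end{proof}

Say that $R$ \emph{owns} its edges outside $B_R$, and call an edge \emph{free} if it has no owner. By the lemma, owners are unique, and an edge of $B_R$ is either free or owned by an earlier relator.

\begin{lemma}\label{lemma-extension}
Suppose that cochains $\varphi_R$ on the relators and a cochain on the free edges are given, all with values in the unit ball of a normed space. The latter extends to a cochain $\varphi$ on $\mathcal C$, bounded by $2$, such that on each relator
\[
\varphi=\varphi_R+du_R,\qquad \n{u_R}\le21\lambda g_R,
\]
and $\n{du_R}\le84\lambda$ on the edges owned by $R$.
\end{lemma}

\begin{proof}
Proceed by recursion. On reaching $R$, the cochain $\varphi$ is defined on the tree $B_R$ and nowhere else on $R$. Write $\varphi-\varphi_R=du$ there, with $u(o_R)=0$, so that $\n{u}\le21\lambda g_R$. The ball of radius $g_R/3$ about $o_R$ in $R$ is a tree; let $\pi$ be its nearest point retraction onto $B_R$. On this ball put
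\[
u_R(x)=\max\big(0,1-4d(x,B_R)/g_R\big)\,u(\pi x),
\]
and put $u_R=0$ on the rest of $R$. Since $\pi$ is constant along edges outside $B_R$, the bounds follow. Set $\varphi=\varphi_R+du_R$ on $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-group}]
We first embed $\mathcal C$ into $\ell_1$. For a vertex $x$ of a relator $R\cong\hat\Theta_j$, project to $\Theta_j$ a path from $o_R$ to $x$, and let $f_R(x)$ be the indicator of the set of edges used an odd number of times. This does not depend on the path; it is the wall embedding of \cite{AGS}. Along a geodesic shorter than $g_R$, different edges change different coordinates. If $d(x,y)\ge g_R$, then $\n{f_R(x)-f_R(y)}_1\ge g_R$. Indeed, otherwise the coordinates that differ contain no cycle. They then form a path in $\Theta_j$, whose lift joins $x$ to $y$ in fewer than $g_R$ steps.

Apply Lemma \ref{lemma-extension} in $\ell_1$ with $\varphi_R=df_R$, using disjoint coordinates for different relators and a new basis vector for each free edge. The resulting cochain has no periods on relators, so it equals $d\Psi$ for a $2$-Lipschitz map $\Psi:\mathcal C\to\ell_1$.

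Take a geodesic from $x$ to $y$, with $\ell_0$ free edges and $\ell_R$ edges owned by $R$. The latter are obtained from a geodesic in $R$ by removing a segment of length at most $14\lambda g_R$. Along them, the sum of $df_R$ has norm at least $\frac12\min(\ell_R,g_R)$, while the sum of $du_R$ has norm at most $84\lambda\min(\ell_R,g_R)$. Hence
\[
\n{\Psi(x)-\Psi(y)}_1\ge\ell_0+\tfrac13\sum_R\min(\ell_R,g_R).
\]
Since $\ell_R$ is at most the diameter of $R$ and $g_j\to\infty$, a bound on the left side gives a bound on $d(x,y)$.

Now apply Lemma \ref{lemma-extension} in $X$, with $\varphi_R=w_R$ and with zero on free edges. For $g\in\mathbb F$, let $\Phi(g)$ be the sum of $\varphi$ along the path from $1$ labelled by $g$. Its restriction $\hol:\mathcal N\to X$ is a homomorphism. On any conjugate of the label of a closed path in $\hat\Theta_j$, it equals the $w_j$-period of that path. So $\hol$ is invariant under conjugation, takes values in $\sum_jA_j$, and satisfies $\Phi(gh)=\Phi(g)+\hol(h)$ for $h\in\mathcal N$.

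Put $G=\mathbb F/\ker(\hol)$. Both $\Phi$ and $\Psi$ define $2$-Lipschitz maps on $G$. If $\Psi(g')-\Psi(g)$ is bounded, then $g'=guh$ with $u$ of bounded length and $h\in\mathcal N/\ker(\hol)$. If $\Phi(g')-\Phi(g)$ is bounded as well, then so is $\hol(h)$, which leaves finitely many choices for $h$. Thus $(\Phi,\Psi)$ is a coarse embedding.

Labels of closed paths in $\Gamma_j$ are trivial in $G$, so there is a label-preserving map $I_j:\Gamma_j\to G$. Finally, $\Phi(I_j(S_az))-\Phi(I_j(z))=2a$.
\end{proof}

\section{A lattice of matrices and its graph}\label{sec-lattice}

Fix $j\ge2$. The construction uses two integers $r\ge j+2$ and $r'$, which Section \ref{sec-linearization} chooses in this order, in terms of $p$ and $j$ only. The integer $n$ tends to infinity through powers of $2^{64}$. Polynomial bounds and the symbols $O(\cdot)$, $o(1)$ and $\asymp$ may depend on $p,j,r,r'$. Put
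\[
N=n^2,\quad m=n^{1/4},\quad l=n^{1/32},\quad M=\lceil\log n\rceil,\quad \alpha=\tfrac15\big|\tfrac12-\tfrac1p\big| .
\]
Identify $\R^N$ with the real $n\times n$ matrices, and set
\[
\n{y}=n^{-10}\n{y}_{S_p},\qquad \sigma_0=n^{19/2-1/p},\qquad \sigma=\max(\sigma_0,n^9).
\]
In this normalization, a unit matrix with independent random entries has entries of size $\sigma_0$, and a flat unit matrix of rank one has entries of size $n^9$. Matrices of intermediate rank will have entries much smaller than $\sigma$. This is where $p\neq2$ enters.

\subsection{Random copies of $\ell_p^m$}
Two $n\times m^2$ sign matrices $U,V$ define a map $\iota:\R^m\to\R^N$ by $\iota x=U(\diag(x)\otimes I_m)V^T$.

\begin{lemma}\label{lemma-copies}
There are a family $\mathcal I$ of such maps and a family $\mathcal S_{\sqrt m}$ in $\{0,\pm1\}^m$ with the following properties. Their sizes are powers of $2$ between $n$ and $n^{C(r)}$.
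\begin{enumerate}[(a)]
\item All singular values of the matrices $U,V$ lie in $[\sqrt n/2,2\sqrt n]$. Each $x\in\mathcal S_{\sqrt m}$ has between $\sqrt m/2$ and $2\sqrt m$ nonzero entries.
\item $(\E_\iota|\langle\xi,\iota x\rangle|^t)^{1/t}\asymp\sqrt m\,|x|\,|\xi|$ for all $x\in\R^m$, $\xi\in\R^N$ and $1\le t\le2r+2$.
\item The mixed moments of order at most $2r+2$ of the coordinates on $\mathcal S_{\sqrt m}$ are within $n^{-2r-2}$ of those of independent symmetric $\{0,\pm1\}$-valued variables that are nonzero with probability $m^{-1/2}$.
\item $|\langle\iota x,\iota'x'\rangle|\le l^{-3}|\iota x|\,|\iota'x'|$ for distinct members $(\iota,x)$, $(\iota',x')$ of $\mathcal I\times\mathcal S_{\sqrt m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take independent samples. With polynomially many, Hoeffding's inequality makes all moments of order at most $4r+4$ correct to within any prescribed power of $1/n$. This gives (c). For truly random $U,V$, the variable $\langle\xi,\iota x\rangle$ has degree two and variance $m|x|^2|\xi|^2$. So (P1) gives (b) for $t=2$ and $t=2r+2$, and H\"older's inequality gives the rest.

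Each condition in (a) and (d) fails with probability smaller than every power of $1/n$. For (a), use (P2) and Chernoff's bound. For (d) with different maps, condition on $\iota'$. The inner product then has standard deviation $O(n^{-1})|\iota x||\iota'x'|$, and (P1) applies. For a single map, (P2) gives
\[
\langle\iota x,\iota x'\rangle=n^2m\big(\langle x,x'\rangle+O(n^{-1/4})|x||x'|\big).
\]
Here $|x||x'|\asymp l^4$. The overlap of the two supports is binomial with mean $1$, so it is at most $\log^2n$ with the required probability.
\end{proof}

Let $\mathcal S_1$ be the standard basis of $\R^m$. By (P3), there is a family $\mathcal S_m$ of polynomially many sign vectors whose coordinates are uniform and $(2r+2)$-wise independent. For $\nu\in\{1,\sqrt m,m\}$ put
\[
\mathcal T_\nu=\big(\lceil n^9(m\nu)^{-1/p}\rceil\,\iota x\ :\ \iota\in\mathcal I,\ x\in\mathcal S_\nu\big).
\]
These are integer matrices of norm $\asymp1$, and the nonzero singular values of each are comparable. Let $(v_\omega)_{\omega\in\Omega}$ be the family $M^2\mathcal T_{\sqrt m}$. By (b), when $z$ ranges over $\mathcal T_1$, $\mathcal T_m$ or $(v_\omega)$,
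\begin{equation}\label{eqn-concentration}
\big(\E_z|\langle\xi,z\rangle|^{2r+2}\big)^{1/(2r+2)}\le n^{-\alpha}\qquad\text{if }|\xi|\le1/\sigma .
\end{equation}
Indeed, the left side is $O(M^2n^9(m\nu)^{1/2-1/p}/\sigma)$, and $n^{1/4}\le m\nu\le n^{1/2}$.

There are too many $v_\omega$ for them to be linearly independent, so we give each one an auxiliary coordinate. Let
\[
X_j=\R^N\times\R^\Omega,\qquad \n{(y,\tau)}=\n{y}+l^{-2}|\tau|_1,\qquad u_\omega=v_\omega-e_\omega,
\]
where $(e_\omega)$ is the standard basis of $\R^\Omega$. Let $\Lambda$ be the group of integer points of $X_j$. Call a frequency $\zeta=(\xi,\eta)$ \emph{low} if
\[
|\xi|\le1/\sigma\qquad\text{and}\qquad \E_\omega\sin^2(\eta_\omega/2)\le1/l .
\]

\subsection{The lattice}
We first list the measures that Section \ref{sec-linearization} will need. By (P3), there is a family of polynomially many \emph{blocks} $B=(\omega_1,\dots,\omega_l)\in\Omega^l$ whose coordinates are uniform and $2r'$-wise independent. Let $\beta_B$ be the law of $\sum_it_ie_{\omega_i}$, with the $t_i$ independent and uniform in $\{0,\dots,l-1\}$. Let $\beta_{B,i}^t$ be the same law with $t_i$ replaced by the constant $t$. With $J=\lfloor n^{\alpha/2}\rfloor$, let $\mathcal K$ consist of
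\[
\beta_B,\quad \beta^0_{B,i},\quad \beta^l_{B,i},\quad \delta_{tz},\quad \delta_{tJv_\omega}\qquad(z\in\mathcal T_1\cup\mathcal T_m,\ 0\le t\le r).
\]
This list has polynomial size. Write $\rad\kappa$ for the largest norm of a point in the support of $\kappa$.

The next lemma is a Minkowski--Hlawka argument. Its part (c) is a form of the smoothing phenomenon for lattices \cite{MR}.

\begin{lemma}\label{lemma-lattice}
There are a subgroup $A\subseteq\Lambda$ of finite index containing every $u_\omega$, a probability measure $\gamma$ on $\Z^N$, and a linear map $\kappa\mapsto[\kappa]$ taking probability measures on $\Lambda$ to probability measures on $A$, such that:
\begin{enumerate}[(a)]
\item $\n{a}\ge M$ for all nonzero $a\in A$.
\item $[\delta_a\kappa]=\delta_a[\kappa]$ for $a\in A$, and $[\delta_z]$ is supported on $z+([-n^{20},n^{20}]^N\times\{0\})$.
\item $|\widehat{[\kappa]}(\zeta)-\hat\gamma(\xi)\hat\kappa(\zeta)|\le2^{-N}\n{\kappa}_1$ for all low $\zeta=(\xi,\eta)$.
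\item For $\kappa\in\mathcal K$, the mass of $[\kappa]$ outside the ball of radius $\rad\kappa+M^4$ is at most $e^{-n/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a prime $P$ between $(M^2\sigma_0)^N$ and twice this number, and a uniformly random $h\in(\Z/P)^N$. Let $A$ be the kernel of
\[
(y,\tau)\longmapsto\Big\langle h,\ y+\sum_\omega\tau_\omega v_\omega\Big\rangle\in\Z/P .
\]
We show that the assertions hold with probability $1-o(1)$.

Suppose that $|\tau|_1<Ml^2$ and $\tau_\omega\ne0$. By Lemma \ref{lemma-copies}(d), the inner product of $\sum_{\omega'}\tau_{\omega'}v_{\omega'}$ with $v_\omega$ has modulus at least $|v_\omega|^2/2$. Since the nonzero singular values of $v_\omega$ are comparable, trace duality shows that this sum has norm at least $cM^2$. So for every nonzero $(y,\tau)\in\Lambda$ of norm less than $M$, the matrix $y+\sum\tau_\omega v_\omega$ is nonzero. Its entries are smaller than $P$, and hence $(y,\tau)\in A$ with probability $1/P$.

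There are at most $(2|\Omega|+1)^{Ml^2}\le2^N$ choices of $\tau$. There are at most $(CM\sigma_0)^N$ choices of $y$, because the real unit ball of $S_p^n$ has volume at most $(Cn^{-1/2-1/p})^N$. (H\"older's inequality reduces this bound to $p=1$, where it follows from Urysohn's inequality.) This proves (a).

Let $\gamma$ be the law of a matrix whose entries are independent sums of $s=\lceil M^6\sigma_0^2\rceil$ lazy steps. Let $[\delta_z]$ be $P\mathbf 1_A\cdot(\gamma\delta_z)$ divided by its mass, and extend linearly. Put $\chi_t=2\pi th/P$. Expanding $\mathbf 1_A$ in characters, we see that the transform of $P\mathbf 1_A\cdot(\gamma\delta_z)$ differs from $\hat\gamma(\xi)e^{i\langle\zeta,z\rangle}$ by at most
\[
\sum_{t=1}^{P-1}\hat\gamma(\xi+\chi_t)\le e^{s|\xi|^2/4}\sum_{t=1}^{P-1}e^{-s|\chi_t|^2/8}.
\]
The last sum has expectation at most $P(C/\sqrt s)^N\le2(C/M)^N$, so we may assume that it is at most $4^{-N}$. For low $\zeta$ we have $s|\xi|^2\le2M^6$, and the error is at most $3^{-N}$. In particular the mass is within $3^{-N}$ of $1$. This gives (b) and (c).

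Given $z$, the event $z+y\in A$ has probability $1/P$ for all but at most one $y$ in the support of $\gamma$. So the expected unnormalized mass of the points $z+y$ with $\n{y}>M^4$ is at most $\gamma(\n{y}>M^4)+P\max\gamma$. This is at most $3e^{-n}$ by (P2) and the bound $\max\gamma\le(C/\sqrt s)^N$. Average over $\kappa$, and apply Markov's inequality and a union bound over $\mathcal K$ to obtain (d).
\end{proof}

\subsection{The graph}
For a datum $(H,w,A)$, a measure $\rho$ on $A$ acts on functions on $\Gamma$ by $\rho f=\sum_a\rho(a)f\circ S_a$. Let $T$ be the average of the identity and the simple random walk operator on $\Gamma$. All these operators commute.

\begin{proposition}\label{prop-graph}
There is a datum $(H,w,A)$ in $X_j$, with $A$ as above, such that $H$ is $14$-regular, its girth $g$ tends to infinity with $n$, its diameter is at most $Cg$, and the following hold.
\begin{enumerate}[(a)]
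\item $d(z,S_az)\le n|a|_1$ for all $a\in A$ and $z\in\Gamma$.
\item For each $\kappa\in\mathcal K$ there is a probability measure $\kappa^\sharp$ on $A$ whose transform is uniformly within $n^{-r'}$ of that of $[\kappa]$, and such that $d(z,S_az)\le n^{o(1)}(1+\rad\kappa)$ for all $z$ and all $a$ in its support.
\item Let $(\rho_i)$ be a finite family of signed measures on $A$ with $\n{\rho_i}_1\le1$ and $\E_i|\hat\rho_i(\zeta)|^2\le\varepsilon^2$ for all low $\zeta$. Then, for $f\in\ell_2(\Gamma)$ and integers $t\ge0$,
\[
\big(\E_i\n{\rho_iT^tf}_2^2\big)^{1/2}\le(\varepsilon+e^{-ct})\n{f}_2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu$ be the average of three laws on $\Lambda$:
\begin{itemize}
\item a matrix whose entries are independent sums of $\lfloor c_1\sigma_0^2\rfloor$ lazy steps;
\item the matrix $t\,bb'^T$, with independent random sign vectors $b,b'$ and a uniform integer $t\in[-n^9,n^9]$;
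\item a sum of $l$ independent lazy steps in independent random directions $e_\omega$.
\end{itemize}
For a small absolute constant $c_1$, (P2) shows that $\mu$ has mass $1-o(1)$ in the unit ball.

If $\zeta=(\xi,\eta)$ is not low, then $1-\hat\mu(\zeta)\ge c$. The first law shows this when $|\xi|>1/\sigma_0$, and the third when the condition on $\eta$ fails. In the remaining case $n^{-9}<|\xi|\le1/\sigma_0$. Then $|\langle\xi,bb'^T\rangle|$ is always at most $1$, and it exceeds $n^{-9}/2$ with probability at least $c$, by (P1) and the Paley--Zygmund inequality. So the second law applies. Lemma \ref{lemma-sampling} now gives a family $\mathcal W$ of polynomial size in the unit ball of $\Lambda$ with
\begin{equation}\label{eqn-not-low}
\E_{z\in\mathcal W}|e^{i\langle\zeta,z\rangle}-1|^2\ge c\qquad\text{whenever $\zeta$ is not low.}
\end{equation}

Obtain $\kappa^\sharp$ by applying Lemma \ref{lemma-sampling} to $[\kappa]$ conditioned on the ball in Lemma \ref{lemma-lattice}(d). Write each point $a$ in its support as a sum of $O(1+\n{a})$ elements of $\Lambda$ of norm at most $1$. This is possible because rounding a matrix to integer entries costs at most $n^{-8}$. Let $\mathcal L$ consist of all these summands and the standard basis of $\Lambda$. It has polynomial size.

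Let $H$ be a $14$-regular Ramanujan graph from \cite{LPS} of polynomial size, with $|H|\ge2|\mathcal W|+2|\mathcal L|$. It is a Cayley graph on seven generators, its girth is at least $c\log|H|$, and its second largest eigenvalue is at most $2\sqrt{13}$. Single out a generator $\mathsf t$, and let $H^0$ be the graph without the $\mathsf t$-edges. Since $2\sqrt{13}+2<12$, the graph $H^0$ has a spectral gap bounded below, and diameter at most $C\log|H|$.

Put $w=0$ on $H^0$. To the edges $x\to x\mathsf t$ assign values $w(x)$, using each member of $\mathcal W$ exactly $\lfloor|H|/(2|\mathcal W|)\rfloor$ times, each member of $\mathcal L$ once, and zero otherwise. A sum of $k$ elements of $\pm\mathcal L$ is then the period of a closed path of length $O(k\log n)$ through any given vertex. Hence the group of periods is $\Lambda$, and following such paths twice proves (a) and (b).

For (c), decompose $\ell_2(\Gamma)$ over the characters $\chi$ of the abelian deck group $Q$. The fiber at $\chi$ consists of the functions with $f(\gamma z)=\chi(\gamma)f(z)$ for $\gamma\in Q$. Norms and Dirichlet energies $\mathcal E$ are summed over a fundamental domain. Put $\chi'(a)=\chi(S_a)$. If $\chi'$ is the restriction of a low frequency $\zeta$, then $\rho_i$ acts on the fiber as $\hat\rho_i(\zeta)$, which gives the bound $\varepsilon$. Since $0\le T\le1$, it remains to prove $\mathcal E(f)\ge c\n{f}_2^2$ on the other fibers.

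We do this by squaring phases. The function $f'=f^2/|f|$, taken to be zero where $f$ vanishes, has the same norm as $f$, and $\mathcal E(f')\le4\mathcal E(f)$. Since $\chi(\gamma)^2=\chi'(w(\gamma))$, it descends to the cover $H\times\Lambda$ defined by $w$, where it transforms under $A$ by $\chi'$. Such functions split, orthogonally for both norm and energy, into functions $\phi(x)e^{i\langle\zeta,z\rangle}$ with $\zeta$ extending $\chi'$. Up to a common normalization, the energy of one of these is
\[
\mathcal E=\sum_{xy\in H^0}|\phi(x)-\phi(y)|^2+\sum_x\big|\phi(x\mathsf t)e^{i\langle\zeta,w(x)\rangle}-\phi(x)\big|^2 .
\]
Let $\phi_0$ be the mean of $\phi$. The first sum bounds $c\n{\phi-\phi_0}_2^2$. The second then gives $|\phi_0|^2\sum_x|e^{i\langle\zeta,w(x)\rangle}-1|^2\le C\mathcal E$. As $\zeta$ is not low, \eqref{eqn-not-low} yields $\n{\phi}_2^2\le C\mathcal E$.
\end{proof}

\section{Linearization}\label{sec-linearization}

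We keep the notation of Section \ref{sec-lattice}. Let $j_0\le j$, let $(Y,q)\in\mathscr C_{j_0}$, and let $F:\Gamma\to Y$ be $1$-Lipschitz. All estimates below are uniform in these choices.

The graph $\Gamma$ is an abelian cover of a finite graph, so it has a F{\o}lner sequence. For bounded $h:\Gamma\to Y$, let $\tn{h}^q$ be the limit, along a fixed free ultrafilter, of the averages of $\n{h}^q$ over the F{\o}lner sets. For a finite family we write $\tn{h_i}_i=(\E_i\tn{h_i}^q)^{1/q}$. The operator $T$ and all probability measures on $A$ are contractions for this seminorm.

\begin{theorem}\label{thm-linearization}
For a suitable choice of $r$ and $r'$, there is a linear map $L$ from $\R^N$ to the bounded functions $\Gamma\to Y$ such that $\tn{Lz}_{z\in\mathcal T_\nu}\le n^{o(1)}$ for $\nu=1,m$, and
\[
\tn{(\delta_{u_\omega}-1)F}_\omega\le\tn{Lv_\omega}_\omega+C(j_0)+o(1).
\]
\end{theorem}

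It is essential that $C(j_0)$ does not depend on $j$. We start with two lemmas that turn scalar Fourier estimates into estimates in $Y$.

\begin{lemma}\label{lemma-bounded}
Let $(\rho_i)$ be signed measures on $A$ with $\n{\rho_i}_1\le K$, where $K\ge1$, and $\E_i|\hat\rho_i|^2\le\varepsilon^2$ at all low frequencies. Then for bounded $h$,
\[
\tn{\rho_iT^th}_i\le j_0K(\varepsilon+e^{-ct})^{1/j_0}\tn{h}.
\]
\end{lemma}

\begin{proof}
The operator $h\mapsto(K^{-1}\rho_iT^th)_i$ is contractive on $L_1$ and $L_\infty$. Proposition \ref{prop-graph}(c) and Definition \ref{def-class}(b) give the inequality on $\ell_q(\Gamma;Y)$. The operator has finite propagation, so we may apply this to the restrictions of $h$ to the F{\o}lner sets and pass to the limit.
\end{proof}

The function $F$ is not bounded, and the second lemma deals with this. Put $k=\lceil\log^2n\rceil$ and $F_1=T^kF$. Note that $e^{-ck}$ is smaller than every power of $1/n$.

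\begin{lemma}\label{lemma-negligible}
For each integer $b\ge21$ there is $D=D(b,j)$ with the following property. Let $d$ be $N$ or $N+|\Omega|$, and let $(\rho_i)$ be signed measures of total mass zero on $A\cap\Z^d$. Assume that $d$, the variations $\n{\rho_i}_1$, and the $\ell_1$ norms of the points in the supports are at most $n^b$. If $\E_i|\hat\rho_i|^2\le n^{-D}$ at all low frequencies, then $\tn{\rho_iF_1}_i=o(1)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the uniform measure on $A\cap[-n^{26b},n^{26b}]^d$. By Proposition \ref{prop-graph}(a), $F-\Pi F$ is bounded by $n^{28b}$. So for large $D$, Lemma \ref{lemma-bounded} gives $\tn{\rho_iT^k(F-\Pi F)}_i=o(1)$. It remains to estimate $\rho_i\Pi F$.

By Lemma \ref{lemma-lattice}(b), the covering radius of $A\cap\Z^d$ in the supremum norm is at most $2n^{20}$. Counting lattice points in cubes by volume gives $\n{(\delta_a-1)\Pi}_1\le2d(|a|_1+4n^{20})n^{-26b}$. Fix a vertex $z$ and put $\psi(a)=(\delta_a-1)\Pi F(z)$. Then $\n{\psi(a)}\le n|a|_1$. For $|a|_1,|a'|_1\le2n^{11b}$ we also have
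\[
\n{\psi(a+a')-\psi(a)-\psi(a')}=\n{(\delta_a-1)\Pi(\delta_{a'}-1)F(z)}\le n^{-2b}.
\]
Write $\rho_i=t(\mu-\mu')$, with probability measures $\mu,\mu'$ and $0\le t\le n^b$. Let $W$ be a sum of $K=n^{10b}$ independent differences $a-a'$, with $a\sim\mu$ and $a'\sim\mu'$. Put $\bar a_i=\sum_a\rho_i(a)a$. Approximate additivity and a variance bound in each coordinate give
\[
\n{\rho_i\Pi F(z)}\le\frac tK\,\E\n{\psi(W)}+2n^{-b}\le n|\bar a_i|_1+2n^{1-2b}+2n^{-b}.
\]
Finally, let $e$ be a coordinate vector and $\varepsilon=n^{-D/4}$. The frequency $\varepsilon e$ is low, and Taylor's formula gives $|\langle\bar a_i,e\rangle|\le\varepsilon^{-1}|\hat\rho_i(\varepsilon e)|+\varepsilon n^{3b}$. For large $D$, the mean square of $|\bar a_i|_1$ is therefore below any prescribed power of $1/n$. Since $|\bar a_i|_1\le n^{2b}$, the same holds for its $q$-th moment.
\end{proof}

We now choose $r$ with $\alpha r>D(23,j)$. This fixes $\Omega$, and hence an integer $b\ge23$ with $N+|\Omega|\le n^b$. We then choose $r'>32D(b,j)$.

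Lemma \ref{lemma-negligible} applies to $[\kappa]-\kappa^\sharp$, so Proposition \ref{prop-graph}(b) gives
\begin{equation}\label{eqn-path}
\tn{([\kappa]-1)F_1}\le n^{o(1)}(1+\rad\kappa)\qquad(\kappa\in\mathcal K).
\end{equation}
Put $\gamma_0=[\delta_0]$. For a measure $\kappa$ of total mass zero on $\Lambda$, define the bounded function
\[
g(\kappa)=[\kappa]\gamma_0T^kF_1 .
\]
If $\kappa_t\in\mathcal K$ and $\sum c_t=0$, then \eqref{eqn-path} implies
\begin{equation}\label{eqn-combination}
\tn{g\Big(\sum c_t\kappa_t\Big)}\le n^{o(1)}\sum|c_t|(1+\rad\kappa_t).
\end{equation}

The next lemma says that the auxiliary coordinates hardly affect the smoothed map. The argument is in the spirit of metric cotype \cite{MN2}.

\begin{lemma}\label{lemma-tags}
$\tn{g(\delta_{e_\omega}-1)}_\omega=o(1)$.
\end{lemma}

\begin{proof}
We may average over a block $B=(\omega_1,\dots,\omega_l)$ and an index $i\le l$, since $\omega_i$ is uniform. Put $\nabla_i=\delta_{e_{\omega_i}}-1$ and $\varrho_B=l^{-1}\sum_i\sin^2(\eta_{\omega_i}/2)$. Let $W_B$ be the law of a sum of $\sqrt l$ lazy steps in random directions from $B$. Its transform is $(1-\varrho_B)^{\sqrt l}$. Set $K_B=1-(1-W_B)^{r'}$, so that $\n{K_B}_1\le2^{r'}$, and split
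\[
\nabla_i=\nabla_i\beta_B+\nabla_i(1-K_B)(1-\beta_B)+\nabla_iK_B(1-\beta_B).
\]

The first term equals $l^{-1}(\beta^l_{B,i}-\beta^0_{B,i})$. By \eqref{eqn-combination}, it contributes at most $n^{o(1)}/l$.

The transform of the second term is bounded by $4(\sqrt l\varrho_B)^{r'}$. At a low frequency, $l\varrho_B$ is a sum of $2r'$-wise independent variables in $[0,1]$ with total mean at most $1$. Its moment of order $2r'$ is thus $O(1)$, and the transform has mean square $O(l^{-r'})$. By Lemmas \ref{lemma-lattice}(c) and \ref{lemma-negligible}, this term contributes $o(1)$.

For the third term, note that $\gamma_0[\kappa\kappa']-[\kappa][\kappa']$ has transform $O(2^{-N})$ at low frequencies whenever $\kappa,\kappa'$ have variation $O(1)$. By Lemma \ref{lemma-negligible}, we may therefore replace $g(\nabla_iK_B(1-\beta_B))$ with
\[
[\nabla_iK_B]\,T^kh_B,\qquad\text{where } h_B=[1-\beta_B]F_1 .
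\]
By \eqref{eqn-path}, $\tn{h_B}\le n^{o(1)}$. For each fixed $B$ we have
\[
\E_i|\widehat{\nabla_iK_B}|^2\le4\varrho_B\,r'^2(1-\varrho_B)^{2\sqrt l}=O(l^{-1/2}).
\]
Lemmas \ref{lemma-lattice}(c) and \ref{lemma-bounded}, applied for each $B$, show that this term also contributes $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-linearization}]
We first remove the rough part of $F$. Write
\[
F=\sum_{t<2k}T^t(F-TF)+T^k(1-\gamma_0^2)F_1+\gamma_0^2T^kF_1 .
\]
By \eqref{eqn-concentration}, at low frequencies the transforms of $\delta_{u_\omega}-1$ have mean square at most $\varepsilon^2:=2n^{-2\alpha}+8/l$. We also have $\tn{F-TF}\le1$, and $\tn{(1-\gamma_0^2)F_1}\le n^{o(1)}$ by \eqref{eqn-path}. By Lemma \ref{lemma-bounded}, the first two parts contribute at most
\[
2j_0\sum_{t<2k}(\varepsilon+e^{-ct})^{1/j_0}+o(1)\le C(j_0)+o(1)
\]
to $\tn{(\delta_{u_\omega}-1)F}_\omega$. For the third part, Lemma \ref{lemma-lattice}(b) and the relation $v_\omega=u_\omega+e_\omega$ give
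\[
(\delta_{u_\omega}-1)\gamma_0^2T^kF_1=g(\delta_{v_\omega}-1)-\delta_{u_\omega}\,g(\delta_{e_\omega}-1).
\]
By Lemma \ref{lemma-tags}, it remains to approximate $g(\delta_{v_\omega}-1)$ by a linear map.

Choose $c_0,\dots,c_r$ and $c'_0,\dots,c'_r$ so that
\[
\sum_tc_tt^i=\mathbf 1_{\{i=1\}},\qquad \sum_tc'_t(tJ)^i=\mathbf 1_{\{i\ge2\}}\qquad(0\le i\le r).
\]
Then $c_t=O(1)$ and $c'_t=O(J^{-2})$. For $z\in\Z^N$ put $\partial_z=\sum c_t\delta_{tz}$ and $\partial'_z=\sum c'_t\delta_{tJz}$. With $s=\langle\xi,z\rangle$, Taylor's formula gives
\[
\hat\partial_z=is+O(|s|^{r+1}),\qquad \hat\partial'_z=e^{is}-1-is+O(|Js|^{r+1}).
\]
Let $E_1,\dots,E_N$ be the matrix units, and define
\[
\kappa_z=\sum_{i\le N}z_i\partial_{E_i},\qquad Lz=g(\kappa_z).
\]
Consider the families $[\partial_z-\kappa_z]$ for $z\in\mathcal T_1$ or $z\in\mathcal T_m$, and the family $[\delta_{v_\omega}-1-\kappa_{v_\omega}-\partial'_{v_\omega}]$. They live on $A\cap\Z^N$ and satisfy the size conditions of Lemma \ref{lemma-negligible} with exponent $23$. At low frequencies their transforms have mean square $O(n^{-\alpha(r+1)})$. This follows from \eqref{eqn-concentration}, the bounds $|\xi_i|\le n^{-9}$ and $|z|_1\le n^{13}$, and Lemma \ref{lemma-lattice}(c). By the choice of $r$,
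\[
\tn{Lz-g(\partial_z)}_z=o(1),\qquad \tn{g(\delta_{v_\omega}-1)-Lv_\omega-g(\partial'_{v_\omega})}_\omega=o(1).
\]
Finally, \eqref{eqn-combination} gives $\tn{g(\partial_z)}\le n^{o(1)}$ and $\tn{g(\partial'_{v_\omega})}\le n^{o(1)}/J=o(1)$.
\end{proof}

\section{The main result}\label{sec-main}

The last ingredient is linear. For lattices it is a version of the argument of Gordon and Lewis \cite{GL} that Schatten classes lack local unconditional structure. For Schatten classes it rests on Rosenthal's inequality, as does the $X_p$ inequality of \cite{JMST}. We must check that both arguments work for our small families.

\begin{proposition}\label{prop-linear}
There is $\beta=\beta(p,j)>0$ such that, for large $n$, all $(Y,q)\in\mathscr C_j$, and all linear maps $L:\R^N\to\ell_q(Y)$,
\[
\big(\E_\omega\n{Lv_\omega}^q\big)^{1/q}\le n^{-\beta}\max_{\nu=1,m}\big(\E_{z\in\mathcal T_\nu}\n{Lz}^q\big)^{1/q}.
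\]
\end{proposition}

\begin{proof}
Put $a_\nu=(\E_\iota\E_{x\in\mathcal S_\nu}\n{L\iota x}^q)^{1/q}$, and normalize so that $a_1\le1$ and $a_m\le m^{1/p}$. Let
\[
e(t)=\min\Big(\frac1{2t},\frac1p-\frac1{2t}\Big)=\frac1{2p}-\frac12\Big|\frac1p-\frac1t\Big| .
\]
It suffices to show that $a_{\sqrt m}=O(m^{e(2)})$ for lattices, and $a_{\sqrt m}=O(m^{e(2)}+m^{e(q)})$ for $Y=S_q$.

If $Y$ is a $q$-concave lattice, then so is $\ell_q(Y)$, with the same constant. Hence
\[
\big\|\E_\iota|L\iota x|\big\|\le\big(\E_\iota\n{L\iota x}^q\big)^{1/q}\le j\,\big\|(\E_\iota|L\iota x|^q)^{1/q}\big\| .
\]
By Lemma \ref{lemma-copies}(b) and the lattice functional calculus \cite[Sec.~1.d]{LT}, both ends are comparable to $\sqrt m|x|\,\|(\sum_i|LE_i|^2)^{1/2}\|$. So the three numbers $a_\nu/\sqrt\nu$ are comparable, and $a_{\sqrt m}=O(m^{e(2)})$.

Now let $Y=S_q$, and regard $\ell_q(Y)$ as a subspace of $S_q$. For $t\ge2$ and $y_1,\dots,y_m\in S_t$ put
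\[
\sq(y)=\max\Big\{\Big\|\Big(\sum y_i^*y_i\Big)^{1/2}\Big\|_t,\ \Big\|\Big(\sum y_iy_i^*\Big)^{1/2}\Big\|_t\Big\}.
\]
Recall that $(\sum\n{y_i}_t^t)^{1/t}\le\sq(y)\le(\sum\n{y_i}_t^2)^{1/2}$. Let the $x_i$ be independent symmetric $\{0,\pm1\}$-valued variables that are nonzero with probability $\delta$. The noncommutative Rosenthal inequality of Junge and Xu \cite{JX} gives
\begin{equation}\label{eqn-rosenthal}
\Big(\E\Big\|\sum x_iy_i\Big\|_t^t\Big)^{1/t}\le C(t)\Big[\Big(\delta\sum\n{y_i}_t^t\Big)^{1/t}+\delta^{1/2}\sq(y)\Big],
\end{equation}
with $C(t)$ bounded on bounded subsets of $[2,\infty)$.

We claim that \eqref{eqn-rosenthal} also holds for the average over $\mathcal S_\nu$, for $\nu\in\{\sqrt m,m\}$, $\delta=\nu/m$ and $2\le t\le2j+2$, with a constant depending on $j$. For even $t$ the $t$-th power of the norm is a polynomial in $x$, so this follows from the moment conditions on $\mathcal S_\nu$. Now take $f\in L_t(S_t)$ on the independent probability space, and put $y_i=\delta^{-1}\E(x_if)$. The bracket in \eqref{eqn-rosenthal} is at most $2\n{f}_t$. For its first term, interpolate between $t=2$ and $t=\infty$. For the second, use Bessel's inequality $\delta\sum y_i^*y_i\le\E f^*f$ and its analogue for adjoints. So the map $f\mapsto\sum x_iy_i\in L_t(\mathcal S_\nu;S_t)$ is bounded for $t=2$ and $t=2j+2$, and hence in between. Applying it to $f=\sum x_iy_i$ proves the claim.

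Fix $\iota$, let $y_i$ be the images under $L\iota$ of the basis vectors, and let $\delta=m^{-1/2}$. Each of the following estimates is then averaged over $\iota$.

\emph{Case $q\ge2$.} The coordinates on $\mathcal S_m$ are orthonormal, so convexity gives $\sq(y)^q\le\E_{x\in\mathcal S_m}\n{\sum x_iy_i}_q^q$. The $L_q(\mathcal I)$ norm of $\sq(y)$ is thus at most $\min(m^{1/2},m^{1/p})$. That of $(\sum\n{y_i}_q^q)^{1/q}$ is at most $\min(m^{1/q},m^{1/p})$. Now \eqref{eqn-rosenthal} gives $a_{\sqrt m}=O(m^{e(2)}+m^{e(q)})$.

\emph{Case $p<q<2$.} The inequality $\E_{x\in\mathcal S_{\sqrt m}}\n{\sum x_iy_i}_t^t\le2\delta\sum\n{y_i}_t^t$ holds for $t=1$ and $t=2$, and hence for $t=q$ by interpolation. So $a_{\sqrt m}\le2m^{1/(2q)}=2m^{e(q)}$.

\emph{Case $q<2<p$.} Let $f$ be a norming functional for $\sum x_iy_i$ in the unit sphere of $L_{q'}(\mathcal S_{\sqrt m};S_{q'})$, and put $y_i'=\E(x_if)$. The second moment matrix on $\mathcal S_{\sqrt m}$ is at most $2\delta I$, so Bessel's inequality gives $\sq(y')\le\sqrt{2\delta}$. The norm of $\sum x_iy_i$ in $L_q(\mathcal S_{\sqrt m};S_q)$ equals
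\[
\sum\tr(y_iy_i')=\E_{x\in\mathcal S_m}\tr\Big[\Big(\sum x_iy_i\Big)\Big(\sum x_iy_i'\Big)\Big].
\]
Apply H\"older's inequality, and \eqref{eqn-rosenthal} on $\mathcal S_m$ with $t=q'\le j+1$. This yields $a_{\sqrt m}=O(\delta^{1/2}a_m)=O(m^{e(2)})$.
\end{proof}

\begin{theorem}\label{thm-main}
Let $1\le p<\infty$, $p\ne2$. There is a finitely generated group $G_p$ such that:
\begin{enumerate}[(a)]
\item $G_p$ coarsely embeds into $S_p$.
\item $G_p$ does not coarsely embed into any Banach lattice of finite cotype.
\item $G_p$ does not coarsely embed into $S_q$ for $p<q<\infty$.
\item If $p>2$, then $G_p$ does not coarsely embed into $S_q$ for $1<q<p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop-linear} applies to the restrictions of the map $L$ of Theorem \ref{thm-linearization} to the F{\o}lner sets. Passing to the limit gives $\tn{Lv_\omega}_\omega=o(1)$. For each $j$ we can therefore choose $n=n_j$ so large that the resulting datum $(H_j,w_j,A_j)$ satisfies
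\begin{equation}\label{eqn-poincare}
\tn{(\delta_{u_\omega}-1)F}_\omega\le C(j_0)+1
\end{equation}
for all $j_0\le j$, all $(Y,q)\in\mathscr C_{j_0}$, and all $1$-Lipschitz maps $F:\Gamma_j\to Y$. We may also arrange the girth conditions of Theorem \ref{thm-group}, and that $M_j=\lceil\log n_j\rceil\to\infty$.

Embed the spaces $X_j$ isometrically into $X=S_p\oplus_1\ell_1$, using disjoint diagonal blocks and disjoint coordinates. An element of $\sum_jA_j$ with nonzero $j$-th component has norm at least $M_j$, and each $A_j$ is discrete in a finite-dimensional space. So $\sum_jA_j$ has finitely many points in each ball. Theorem \ref{thm-group} provides a finitely generated group $G_p$ that coarsely embeds into $S_p\oplus\ell_1$. Since $\ell_1$ coarsely embeds into $\ell_2$, and $S_p\oplus\ell_2$ is isomorphic to a subspace of $S_p$, we obtain (a).

Suppose that (b), (c) or (d) fails. By Proposition \ref{prop-targets}, there is a coarse embedding $f:G_p\to Y$ with $(Y,q)\in\mathscr C_{j_0}$ for some $q$ and $j_0$. Rescale $f$ to be $1$-Lipschitz, and let $\rho_-$ be its lower modulus. For $F=f\circ I_j$, Theorem \ref{thm-group} and Lemma \ref{lemma-lattice}(a) give
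\[
\n{F(S_{u_\omega}z)-F(z)}\ge\rho_-(M_j)\qquad\text{for all $z$ and $\omega$.}
\]
For large $j$ this contradicts \eqref{eqn-poincare}.
\end{proof}

Since $S_p$ has Property (H), we obtain in particular the following.

\begin{corollary}
Some finitely generated group coarsely embeds into a uniformly convex space with Property (H), but not into Hilbert space, nor into any $L_q$ with $q<\infty$, nor into any space of finite cotype with an unconditional basis. Moreover, for each $p\in(2,\infty)$ there is a finitely generated group $G$ with
\[
\{q\in(1,\infty): G\text{ coarsely embeds into }S_q\}=\{p\}.
\]
\end{corollary}

\begin{remark}
Coarse embeddability of a locally finite space into a Banach space is determined by its finite subsets \cite{Ost}. Hence $G_p$ embeds into every ideal $S_E$ that contains the spaces $S_p^n$ uniformly. If $E$ has finite cotype, then $S_E$ receives a group that $E$ does not, although their unit spheres are uniformly homeomorphic by \cite{OS,CD}.
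\end{remark}

\begin{remark}
The range $q<p<2$ is omitted for a reason: there $S_p$ embeds linearly into a noncommutative $L_q$ space \cite{JP}. We do not know whether (d) extends to $q=1$, where Definition \ref{def-class}(b) is unavailable.
\end{remark}

\begin{remark}
Theorem \ref{thm-main} concerns the hypothesis of the theorem of Kasparov and Yu, and we do not claim new cases of the Novikov conjecture. Indeed, $G_p$ is a central extension of a group that coarsely embeds into Hilbert space, and such extensions are also covered by \cite{Den}.
\end{remark}

\end{document}
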